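\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hone}{\mathcal{H}^{1}}
\newcommand{\Cf}{C_{f,\Omega}}
\numberwithin{equation}{section}

\title{A short proof of partial regularity\\ for the optimal $p$-compliance problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulanyi proved that, for $N\geq 2$ and $p>N-1$, a connected set minimizing the $p$-compliance plus a multiple of the length is a $C^{1,\alpha}$ curve near $\Hone$-a.e.\ one of its points in the domain. We give a short self-contained proof of this theorem. It follows one arc of the minimizer and iterates two estimates, one for the length excess of the arc and one for the energy of the potential. The exponent $\alpha$ is explicit, and for $p<2$ less integrability is required of the force. The absence of loops is recovered along the way.
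\end{abstract}

\tableofcontents

\section{Introduction}

Fix a dimension $N\geq 2$, an exponent $p\in(N-1,+\infty)$, a bounded open set $\Omega\subset\R^{N}$ and a force $f\in L^{q}(\Omega)$, where
\begin{equation}\label{eq:q}
q_{*}:=\frac{Np}{Np-N+1}<q\leq+\infty .
\end{equation}
The $p$-compliance of a closed set $K\subset\overline{\Omega}$ is
\begin{equation}\label{eq:compliance}
\Cf(K)=\sup\Bigl\{\int_{\Omega}fv\,dx-\frac1p\int_{\Omega}|\nabla v|^{p}\,dx\ :\ v\in C_{0}^{\infty}(\Omega\setminus K)\Bigr\}.
\end{equation}
On the closure $W^{1,p}_{0}(\Omega\setminus K)$ of $C_{0}^{\infty}(\Omega\setminus K)$, the expression in braces has a unique maximizer $u_{K}$, which we call the potential of $K$. With $A(\xi)=|\xi|^{p-2}\xi$ and $p'=p/(p-1)$, it satisfies
\begin{equation}\label{eq:weak}
\int_{\Omega}A(\nabla u_{K})\cdot\nabla\varphi\,dx=\int_{\Omega}f\varphi\,dx\quad\text{for all }\varphi\in W^{1,p}_{0}(\Omega\setminus K),
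\end{equation}
and hence $\Cf(K)=\frac1{p'}\int_{\Omega}|\nabla u_{K}|^{p}\,dx$. Let $\mathcal K(\Omega)$ be the family of closed connected proper subsets of $\overline\Omega$.

\begin{problem}\label{pb}
For a given $\lambda>0$, minimize $\Cf(K)+\lambda\Hone(K)$ over $K\in\mathcal K(\Omega)$.
\end{problem}

The version with a length constraint goes back to Buttazzo and Santambrogio \cite{BS}. For $N=p=2$, Chambolle, Lamboley, Lemenant and Stepanov \cite{CLLS} showed that minimizers are made, locally in $\Omega$, of finitely many $C^{1,\alpha}$ curves meeting at triple junctions. Regularity at $\Hone$-a.e.\ point was obtained for $N=2$ and all $p>1$ by Bulanyi and Lemenant \cite{BL}, and then in every dimension by Bulanyi \cite{B}. We know of no other proof in general dimension, and our purpose is to give a simpler one. Set
\begin{equation}\label{eq:exponents}
\beta=\frac{p-N+1}{p-1}\in(0,1],\qquad \kappa=N-1+p'-\frac{Np'}{q}.
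\end{equation}
Condition \eqref{eq:q} says exactly that $\kappa>0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:q}, let $0<2\alpha<\min\{\beta,\kappa\}$, and let $\Sigma$ solve Problem~\ref{pb}. Then $\Hone$-a.e.\ $x\in\Sigma\cap\Omega$ admits a radius $r_{0}>0$ such that $\Sigma\cap\overline B_{r_{0}}(x)$ is a $C^{1,\alpha}$ regular curve, that is, the image of a compact interval under an injective $C^{1,\alpha}$ map with nonvanishing derivative.
\end{theorem}

This contains \cite[Theorem 1.2]{B}, which gives the conclusion for some $\alpha\in(0,1)$ when $q>q_{1}$. There $q_{1}=q_{*}$ if $p\geq2$, and $q_{1}=2p/(3p-3)>q_{*}$ if $p<2$ (which forces $N=2$).

\medskip
\noindent{\bf Comments about the proof.} As in \cite{CLLS,BL,B}, and in the Mumford--Shah theory that inspired them \cite{Bonnet,David}, flatness makes the energy decay and small energy improves flatness. We simplify each of the three parts of this scheme.

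\textit{Step 1: the cost of a competitor.} In \cite{CLLS,BL,B}, the increase of compliance caused by a local change of $\Sigma$ is bounded by the energy of the potential of the \emph{competitor}. One must then control a supremum of energies over a class of competitors. Proposition~\ref{prop:cost} bounds the increase by the energy of $u_{\Sigma}$ itself, so no other potential appears. Its proof combines the cut-off of \cite{CLLS} with the dual formulation, which is used in \cite{CLLS} for the blow-up analysis.

\textit{Step 2: decay of the energy.} In \cite{B}, decay is first proved for a straight line, using a barrier together with Carleson and Harnack inequalities. It is carried over to nearly flat sets by Mosco convergence, and the force is then added by a $p$-harmonic replacement. We keep the barrier of \cite[Lemma A.1]{B}, with a small coefficient inserted; see \cite{Lundstrom} for earlier barriers of this kind. It is a \emph{strict} supersolution of \emph{finite energy}, and for this reason one test function handles the rough set and the force together (Proposition~\ref{prop:decay}). No capacities or compactness arguments are needed.

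\textit{Step 3: the geometry.} In \cite{B}, the minimizer is cut along spheres. This requires a bound on the number of intersection points, and hence a separate density estimate. We fix an arc in $\Sigma$, delete a subarc together with all the branches that touch it, and insert the chord. The length saved, which we call the excess, controls the branches, the flatness and the oscillation of the tangent all at once. Comparison with chords is classical for almost minimal curves \cite{Morgan,DLM}, but we use no result from that theory.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:loops}, which is not needed for it, shows that the absence of loops established in \cite{B} follows without any decay estimate.

\section{Preliminaries}

We write $B_{r}(y)$ for open balls, $B_{r}=B_{r}(0)$, and $x=(x',x_{N})\in\R^{N-1}\times\R$. The force $f$ and the elements of the spaces $W^{1,p}_{0}$ are extended by zero to $\R^{N}$. An \emph{arc} is a homeomorphic image of $[0,1]$. An arc of finite length $\ell$ has an arclength parametrization $g$ on $[0,\ell]$. This map is injective and $1$-Lipschitz, $|g'|=1$ a.e., and $\Hone(g(E))=|E|$ for Borel sets $E\subset[0,\ell]$.

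Apart from the Sobolev, Morrey and Poincar\'e inequalities \cite[Chapter 7]{GT}, we rely on the following three classical facts.

\begin{theorem}\label{thm:classical}
\begin{enumerate}[label=(\alph*)]
\item \textup{(\cite[Section 3.2]{Falconer}; see also \cite[Section 4.4]{AT})} A compact connected set $\Sigma\subset\R^{N}$ with $\Hone(\Sigma)<+\infty$ is arcwise connected, and it is the union of countably many arcs and an $\Hone$-null set.
\item \textup{(\cite[Theorem 2.56]{AFP})} If $\mu$ is a finite Borel measure on $\R^{N}$ and $E$ is a Borel set with $\mu(E)=0$, then $\mu(B_{r}(x))=o(r)$ as $r\to0$ for $\Hone$-a.e.\ $x\in E$.
\item \textup{(\cite{Campanato})} Let $\alpha\in(0,1)$ and $G\in L^{2}((s_{0}-2R,s_{0}+2R);\R^{N})$. Suppose that, for some constant $M$,
\[
\inf_{\nu\in\R^{N}}\int_{s-r}^{s+r}|G-\nu|^{2}\,dt\leq Mr^{1+2\alpha}\quad\text{whenever }|s-s_{0}|\leq R,\ 0<r\leq R.
\]
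Then $G$ agrees a.e.\ on $[s_{0}-R,s_{0}+R]$ with a $C^{0,\alpha}$ function.
\end{enumerate}
\end{theorem}

Since $1+N/q'-N/p=(1+\kappa)/p'>0$, the H\"older and Sobolev inequalities give a constant $F=C(N,p,q)\|f\|_{q}^{p'}$ such that, in every ball,
\begin{equation}\label{eq:load}
\int|f\varphi|\,dx\leq (Fr^{1+\kappa})^{1/p'}\|\nabla\varphi\|_{p}\quad\text{for all }\varphi\in W^{1,p}_{0}(B_{r}(y)).
\end{equation}
The force will enter only through this inequality.

\subsection{Poincar\'e inequality}

The next lemma rests on Morrey's inequality on spheres, a device familiar from Gehring's oscillation lemma \cite{Gehring}.

\begin{lemma}\label{lem:poincare}
Let $K\subset\R^{N}$ be a closed connected set that meets both $\overline B_{r/2}(y)$ and $\R^{N}\setminus B_{r}(y)$. There is $C=C(N,p)$ such that, for all $v\in C_{0}^{\infty}(\R^{N}\setminus K)$,
\begin{align}
\int_{r/2}^{r}\max_{\partial B_{t}(y)}|v|^{p}\,dt&\leq Cr^{p-N+1}\int_{B_{r}(y)}|\nabla v|^{p}\,dx,\label{eq:spheres}\\
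\int_{B_{r}(y)}|v|^{p}\,dx&\leq Cr^{p}\int_{B_{r}(y)}|\nabla v|^{p}\,dx.\label{eq:poincare}
\end{align}
By density, \eqref{eq:poincare} also holds for $v\in W^{1,p}_{0}(\R^{N}\setminus K)$.
\end{lemma}

\begin{proof}
For $t\in(r/2,r)$ the sphere $\partial B_{t}(y)$ meets $K$, so $v$ has a zero on it. The sphere has dimension $N-1<p$, and Morrey's inequality gives
\[
\max_{\partial B_{t}(y)}|v|^{p}\leq Ct^{p-N+1}\int_{\partial B_{t}(y)}|\nabla v|^{p}\,d\mathcal H^{N-1}.
\]
Integrating in $t$ yields \eqref{eq:spheres}. Consequently the mean $\bar v$ of $v$ over $B_{r}(y)\setminus B_{r/2}(y)$ satisfies $r^{N}|\bar v|^{p}\leq Cr^{p}\int_{B_{r}(y)}|\nabla v|^{p}\,dx$. The usual Poincar\'e inequality bounds $\int_{B_{r}(y)}|v-\bar v|^{p}\,dx$ by the same quantity, and \eqref{eq:poincare} follows.
\end{proof}

\subsection{Estimate for $\Cf(K')-\Cf(K)$}

\begin{prop}\label{prop:cost}
Let $K,K'\in\mathcal K(\Omega)$. Assume that $K\setminus K'\subset\overline B_{r/2}(y)$ and that $K'$ meets both $\overline B_{r/2}(y)$ and $\R^{N}\setminus B_{r}(y)$. Then, with $C_{0}=C_{0}(N,p)>0$,
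\[
\Cf(K')-\Cf(K)\leq C_{0}\Bigl(\int_{B_{r}(y)}|\nabla u_{K}|^{p}\,dx+Fr^{1+\kappa}\Bigr).
\]
\end{prop}

\begin{proof}
Put $B=B_{r}(y)$ and $\sigma=A(\nabla u_{K})$, so that $|\sigma|^{p'}=|\nabla u_{K}|^{p}$. Choose $\eta\in C_{0}^{\infty}(B)$ with $0\leq\eta\leq1$, $\eta=1$ near $\overline B_{r/2}(y)$ and $|\nabla\eta|\leq4/r$. Let $v\in C_{0}^{\infty}(\Omega\setminus K')$. By \eqref{eq:poincare} for $K'$, the gradients of $\eta v$ and $(1-\eta)v$ are bounded in $L^{p}(B)$ by $C\|\nabla v\|_{L^{p}(B)}$. Moreover $(1-\eta)v\in C_{0}^{\infty}(\Omega\setminus K)$ is admissible in \eqref{eq:weak}. Using \eqref{eq:load} and then Young's inequality, we obtain
\begin{align*}
\int fv\,dx&=\int_{\R^{N}\setminus B}\sigma\cdot\nabla v\,dx+\int_{B}\sigma\cdot\nabla((1-\eta)v)\,dx+\int_{B}f\eta v\,dx\\
&\leq\int_{\R^{N}\setminus B}\sigma\cdot\nabla v\,dx+C\Bigl(\|\sigma\|_{L^{p'}(B)}+(Fr^{1+\kappa})^{1/p'}\Bigr)\|\nabla v\|_{L^{p}(B)}\\
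&\leq\frac1{p'}\int_{\R^{N}\setminus B}|\sigma|^{p'}\,dx+C_{0}\Bigl(\int_{B}|\sigma|^{p'}\,dx+Fr^{1+\kappa}\Bigr)+\frac1p\int|\nabla v|^{p}\,dx.
\end{align*}
The first term of the last line is at most $\Cf(K)$. Move the last term to the left and take the supremum over $v$, as in \eqref{eq:compliance}.
\end{proof}

\subsection{Arcs, branches and excess}\label{sec:arcs}

Let $\Sigma$ be a compact connected set of finite length, let $\Gamma\subset\Sigma$ be an arc, and let $g:[0,\ell]\to\Gamma$ be its arclength parametrization. We call the connected components of $\Sigma\setminus\Gamma$ \emph{branches}.

A branch $U$ is closed relative to $\Sigma\setminus\Gamma$, so it is a Borel set and $\overline U\setminus U\subset\Gamma$. Following an arc in $\Sigma$ from a point of $U$ until it first reaches $\Gamma$, we see that $\overline U\cap\Gamma\neq\emptyset$. Since $U$ is connected and distance functions are $1$-Lipschitz, $0<\diam U\leq\Hone(U)$. Hence there are at most countably many branches, and their diameters have a finite sum.

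\begin{defn}\label{def:excess}
For $r>0$ and $[s-r,s+r]\subset[0,\ell]$, let $V(s,r)$ be the union of the branches whose closure meets $g([s-r,s+r])$. The \emph{remainder} and the \emph{excess} are
\begin{align*}
Z(s,r)&=\Sigma\setminus\bigl(g((s-r,s+r))\cup V(s,r)\bigr),\\
e(s,r)&=\Hone(V(s,r))+\bigl(2r-|g(s+r)-g(s-r)|\bigr).
\end{align*}
\end{defn}

Both terms of $e(s,r)$ are nonnegative, and neither decreases when the interval is enlarged (for the second, use the triangle inequality). Thus
\begin{equation}\label{eq:monotone}
e(s',r')\leq e(s,r)\quad\text{if }[s'-r',s'+r']\subset[s-r,s+r].
\end{equation}

\begin{lemma}\label{lem:excess}
In the setting of Definition~\ref{def:excess}:
\begin{enumerate}[label=(\roman*)]
\item $Z(s,r)$ is compact, and it is the union of two connected sets containing $g(s-r)$ and $g(s+r)$, respectively;
\item $\Sigma\setminus Z(s,r)\subset\overline B_{r+e(s,r)}(g(s))$;
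\item there is a unit vector $\nu$ such that $\int_{s-r}^{s+r}|g'-\nu|^{2}\,dt\leq2e(s,r)$. In particular,
\begin{equation}\label{eq:height}
|g(s+t)-g(s)-t\nu|\leq\sqrt{2r\,e(s,r)}\quad\text{for }|t|\leq r.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Z(s,r)$ consists of $S=g([0,s-r])\cup g([s+r,\ell])$ and of the branches $U$ not contained in $V(s,r)$. These satisfy $\emptyset\neq\overline U\setminus U\subset S$. Adding each of them to one of the two pieces of $S$ that its closure meets, we get the two connected sets. A sequence in $Z(s,r)$ has a subsequence lying in $S$, or in a single such branch, or in pairwise distinct such branches. In the last case the diameters of the branches tend to zero, so the distance to $S$ does too. In all cases a further subsequence converges in $Z(s,r)$. This proves (i).

Every branch in $V(s,r)$ has diameter at most $e(s,r)$, and its closure meets $\overline B_{r}(g(s))$. This gives (ii).

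For (iii), choose a unit vector $\nu$ with $\nu\cdot(g(s+r)-g(s-r))=|g(s+r)-g(s-r)|$. Then
\[
\int_{s-r}^{s+r}|g'-\nu|^{2}\,dt=4r-2|g(s+r)-g(s-r)|\leq2e(s,r),
\]
and \eqref{eq:height} follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $u\in W^{1,p}(\R^{N})$. For a.e.\ $s\in(0,\ell)$,
\begin{equation}\label{eq:generic}
e(s,r)+\int_{B_{r}(g(s))}|\nabla u|^{p}\,dx=o(r)\quad\text{as }r\to0.
\end{equation}
\end{lemma}

\begin{proof}
The finite measure $\mu(E)=\int_{E}|\nabla u|^{p}\,dx+\Hone(E\cap\Sigma\setminus\Gamma)$ vanishes on $\Gamma$. By Theorem~\ref{thm:classical}(b), for a.e.\ $s$ the point $y=g(s)$ satisfies $\mu(B_{r}(y))=o(r)$. We may also assume that $g'(s)$ exists and has norm one, so that $2r-|g(s+r)-g(s-r)|=o(r)$.

It remains to estimate $\Hone(V(s,r))$. If a branch in $V(s,r)$ is not contained in $B_{2r}(y)$, it meets $\partial B_{t}(y)$ for all $t\in(r,2r)$, and then $\mu(B_{2r}(y))\geq r$. This is impossible for small $r$. Hence $V(s,r)\subset B_{2r}(y)$ and $\Hone(V(s,r))\leq\mu(B_{2r}(y))=o(r)$.
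\end{proof}

\section{Decay of the $p$-energy under one-sided flatness}

In the following statement a diameter of the ball must be close to $K$, but $K$ need not be close to that diameter.

\begin{prop}\label{prop:decay}
Let $b\in(0,\beta)$. There are $\theta,\delta\in(0,1/4)$, depending only on $N,p,b$, with the following property. Let $K\in\mathcal K(\Omega)$, $B_{r}(y)\subset\Omega$ and $2r<\diam K$. Suppose that, for some unit vector $\nu$ and some $m>0$,
\begin{equation}\label{eq:decayhyp}
\max_{|t|\leq r}\dist(y+t\nu,K)\leq\delta r,\qquad\int_{B_{r}(y)}|\nabla u_{K}|^{p}\,dx\leq m,\qquad Fr^{1+\kappa}\leq\delta^{p'}m.
\end{equation}
Then
\[
\int_{B_{\theta r}(y)}|\nabla u_{K}|^{p}\,dx\leq\theta^{1+b}m.
\]
\end{prop}

\begin{proof}
Take a rotation $O$ with $Oe_{N}=\nu$, put $u(x)=(r^{N-p}/m)^{1/p}u_{K}(y+rOx)$, and keep the name $K$ for the rescaled set. Then $\diam K>2$, and $K$ meets $\overline B_{\delta}(te_{N})$ for $|t|\leq1$. So Lemma~\ref{lem:poincare} applies in $B_{1}$ and in each ball $B_{2\delta}(te_{N})$, $|t|\leq 1$. We have $u\in W^{1,p}_{0}(\R^{N}\setminus K)$ and $\|\nabla u\|_{L^{p}(B_{1})}\leq1$. By \eqref{eq:weak}, \eqref{eq:load} and \eqref{eq:decayhyp},
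\begin{equation}\label{eq:almost}
\Bigl|\int A(\nabla u)\cdot\nabla\varphi\,dx\Bigr|\leq\delta\|\nabla\varphi\|_{p}\quad\text{for all }\varphi\in W^{1,p}_{0}(B_{1}\setminus K).
\end{equation}
We must show that $\int_{B_{\theta}}|\nabla u|^{p}\,dx\leq\theta^{1+b}$.

Since $N-p+p\beta=1+\beta$, we can fix $\gamma<\beta$ such that
\begin{equation}\label{eq:gamma}
N-p+p\gamma>1+b.
\end{equation}
In particular $\gamma>1-(N-1)/p$. Lemma~\ref{lem:barrier} then provides constants $a,c>0$ and a continuous function $h\in W^{1,p}(B_{1})$, smooth with nonzero gradient where $x'\neq0$, such that
\[
a|x|^{2}\leq h\leq2|x|^{\gamma}\ \text{ in }B_{1},\qquad-\Delta_{p}h\geq c\ \text{ in }B_{1}\cap\{x'\neq0\}.
\]
Below, all constants depend only on $N,p,b$. We write $\omega(\delta)$ for any quantity that depends only on $N,p,b,\delta$ and tends to zero with $\delta$.

\smallskip
\textit{Step 1. The test function.} Let $u_{n}\in C_{0}^{\infty}(\R^{N}\setminus K)$ converge to $u$ in $W^{1,p}(\R^{N})$. By \eqref{eq:spheres} and Fatou's lemma, there is $\rho\in(1/2,1)$ such that $|u_{n}|\leq C$ on $\partial B_{\rho}$ along a subsequence. Choose $M=M(N,p,b)\geq1$ with $Ma/4>C$, and set $H=Mh$. Along the subsequence, $(u_{n}-H)^{+}$ vanishes near $\partial B_{\rho}$ and near $K$. Passing to the limit, we find that
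\[
w=(u-H)^{+}\,\mathbf 1_{B_{\rho}}\quad\text{satisfies}\quad w\in W^{1,p}_{0}(B_{\rho}\setminus K),\qquad\|\nabla w\|_{p}\leq C.
\]

\textit{Step 2. We show that $\|w\|_{p}\leq\omega(\delta)$.} The tube $T=B_{1}\cap\{|x'|<\delta\}$ is covered by the balls $B_{2\delta}(j\delta e_{N})$ with $j\in\mathbb Z$, $|j|\delta\leq1$, and no point lies in more than four of them. Summing \eqref{eq:poincare} over these balls gives $\|w\|_{L^{p}(T)}\leq C\delta$. Let $\zeta=\zeta(x')$ be smooth, with $0\leq\zeta\leq1$, $|\nabla\zeta|\leq4/\delta$, $\zeta=1$ for $|x'|\leq\delta/2$ and $\zeta=0$ for $|x'|\geq\delta$. Then
\[
\int\zeta w\,dx\leq C\delta,\qquad\|\nabla(\zeta w)\|_{p}\leq C.
\]
The function $(1-\zeta)w$ is nonnegative and has compact support in $B_{1}\cap\{x'\neq0\}$, where $-\Delta_{p}H\geq c$. Also, $\nabla w=(\nabla u-\nabla H)\mathbf 1_{\{w>0\}}$, so the monotonicity of $A$ gives $A(\nabla H)\cdot\nabla w\leq A(\nabla u)\cdot\nabla w$ a.e. Therefore
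\begin{align*}
c\int(1-\zeta)w\,dx&\leq\int_{B_{1}} A(\nabla H)\cdot\nabla w\,dx-\int_{T}A(\nabla H)\cdot\nabla(\zeta w)\,dx\\
&\leq\int_{B_{1}} A(\nabla u)\cdot\nabla w\,dx+C\|\nabla h\|_{L^{p}(T)}^{p-1}\ \leq\ \omega(\delta),
\end{align*}
by \eqref{eq:almost} and because $\nabla h\in L^{p}(B_{1})$. Thus $\|w\|_{1}\leq\omega(\delta)$. By the Sobolev inequality, $\|w\|_{Np/(N-1)}\leq C$. Interpolating between these two bounds, we get $\|w\|_{p}\leq\omega(\delta)$.

\smallskip
\textit{Step 3. Caccioppoli's inequality.} On $B_{1/2}$ we have $u\leq H+w$, and Steps 1 and 2 apply equally to $-u$. Hence, for $\theta\in(0,1/4)$,
\[
\int_{B_{2\theta}}|u|^{p}\,dx\leq C\theta^{N+p\gamma}+\omega(\delta).
\]
Take $\eta\in C_{0}^{\infty}(B_{2\theta})$ with $0\leq\eta\leq1$, $\eta=1$ on $B_{\theta}$ and $|\nabla\eta|\leq2/\theta$. Put $X=\|\eta\nabla u\|_{p}$ and $Y=\|u\nabla\eta\|_{p}$. Testing \eqref{eq:almost} with $\eta^{p}u$ gives $X^{p}\leq pX^{p-1}Y+\delta(X+pY)$. By Young's inequality, $X^{p}\leq C(Y^{p}+\delta^{p'})$, and so
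\[
\int_{B_{\theta}}|\nabla u|^{p}\,dx\leq C\theta^{N-p+p\gamma}+\theta^{-p}\omega(\delta).
\]
By \eqref{eq:gamma}, we can fix $\theta$ so that the first term on the right is at most $\theta^{1+b}/2$. We then fix $\delta$ so that the same is true of the second.
\end{proof}

\section{Absence of loops}\label{sec:loops}

From now on $\Sigma$ is a solution of Problem~\ref{pb} and $u=u_{\Sigma}$. Comparison with a single point shows that $\Hone(\Sigma)<+\infty$, so Subsection~\ref{sec:arcs} applies to every arc in $\Sigma$.

\begin{theorem}\label{thm:loops}
Under assumption \eqref{eq:q}, no subset of $\Sigma$ is homeomorphic to a circle.
\end{theorem}

\begin{proof}
Otherwise, split such a subset into two arcs $\Gamma$ and $\Gamma'$ that have only their endpoints in common. Apply Subsection~\ref{sec:arcs} to $\Gamma$, and fix $s$ satisfying \eqref{eq:generic}. The arc $\Gamma'$ without its endpoints lies in one branch $U$. For small $r$ we have $e(s,r)<\min\{r,\Hone(U)\}$, so $U\subset Z(s,r)$. Then $g(s-r)$ and $g(s+r)$ are joined within $Z(s,r)$. By Lemma~\ref{lem:excess}, $Z(s,r)\in\mathcal K(\Omega)$ and $\Sigma\setminus Z(s,r)\subset\overline B_{2r}(g(s))$. If also $8r<\diam\Sigma$, minimality and Proposition~\ref{prop:cost} give
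\[
2\lambda r\leq\Cf(Z(s,r))-\Cf(\Sigma)\leq C_{0}\Bigl(\int_{B_{4r}(g(s))}|\nabla u|^{p}\,dx+F(4r)^{1+\kappa}\Bigr)=o(r),
\]
which is absurd.
\end{proof}

\section{Proof of partial regularity}\label{sec:proof}

Fix an arc $\Gamma\subset\Sigma$, with the notation of Subsection~\ref{sec:arcs}.

\subsection{Control of the excess by the energy}

\begin{lemma}\label{lem:chord}
Let $[s-r,s+r]\subset[0,\ell]$ and $y=g(s)$. If $B_{r}(y)\subset\Omega$, $2r<\diam\Sigma$ and $e(s,r)\leq r/4$, then
\[
e(s,r/4)\leq\frac{C_{0}}{\lambda}\Bigl(\int_{B_{r}(y)}|\nabla u|^{p}\,dx+Fr^{1+\kappa}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the union of $Z(s,r/4)$ and the segment from $g(s-r/4)$ to $g(s+r/4)$. The segment lies in $\overline B_{r/4}(y)\subset\Omega$, so $\Sigma'\in\mathcal K(\Omega)$ by Lemma~\ref{lem:excess}(i). By Lemma~\ref{lem:excess}(ii) and \eqref{eq:monotone}, $\Sigma\setminus\Sigma'\subset\overline B_{r/2}(y)$. Since $\Sigma\not\subset B_{r}(y)$, also $\Sigma'\not\subset B_{r}(y)$. The definition of the excess and the minimality of $\Sigma$ give
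\[
\lambda\,e(s,r/4)\leq\lambda\bigl(\Hone(\Sigma)-\Hone(\Sigma')\bigr)\leq\Cf(\Sigma')-\Cf(\Sigma),
\]
and Proposition~\ref{prop:cost} concludes the proof.
\end{proof}

\subsection{Decay of the excess}

Put $b=2\alpha<\min\{\beta,\kappa\}$. Let $\theta,\delta$ be given by Proposition~\ref{prop:decay}, and set
\[
\varepsilon_{1}=\frac{\delta^{2}}{2},\qquad\varepsilon_{2}=\frac{\lambda\theta\varepsilon_{1}}{2C_{0}}.
\]

\begin{prop}\label{prop:iteration}
Let $[s_{0}-2R,s_{0}+2R]\subset[0,\ell]$ and $x_{0}=g(s_{0})$. Assume that $B_{2R}(x_{0})\subset\Omega$, $2R<\diam\Sigma$ and
\begin{equation}\label{eq:start}
e(s_{0},2R)\leq\varepsilon_{1}R,\qquad\int_{B_{2R}(x_{0})}|\nabla u|^{p}\,dx\leq\varepsilon_{2}R,\qquad FR^{\kappa}\leq\delta^{p'}\varepsilon_{2}.
\end{equation}
Then, with $C=C(N,p,b)$,
\begin{equation}\label{eq:excessdecay}
e(s,r)\leq CR^{-b}r^{1+b}\quad\text{whenever }|s-s_{0}|\leq R,\ 0<r\leq R.
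\end{equation}
\end{prop}

\begin{proof}
Fix $s$ with $|s-s_{0}|\leq R$, and put $y=g(s)$, $r_{k}=\theta^{k}R$ and $m_{k}=\varepsilon_{2}\theta^{kb}r_{k}$. Since $b<\kappa$, the last condition in \eqref{eq:start} gives $Fr_{k}^{1+\kappa}\leq\delta^{p'}m_{k}$ for all $k\geq0$. We prove by induction that
\begin{equation}\label{eq:induction}
e(s,r_{k})\leq\varepsilon_{1}r_{k}\qquad\text{and}\qquad\int_{B_{r_{k}}(y)}|\nabla u|^{p}\,dx\leq m_{k}.
\end{equation}
For $k=0$ this follows from \eqref{eq:start}, \eqref{eq:monotone} and the inclusion $B_{R}(y)\subset B_{2R}(x_{0})$.

Assume \eqref{eq:induction} for some $k$. By \eqref{eq:height}, every point of some diameter of $\overline B_{r_{k}}(y)$ is within distance $\sqrt{2\varepsilon_{1}}\,r_{k}=\delta r_{k}$ of $\Sigma$. Proposition~\ref{prop:decay} therefore bounds the energy in $B_{r_{k+1}}(y)$ by $\theta^{1+b}m_{k}=m_{k+1}$. Next, since $\theta,\varepsilon_{1}<1/4$, \eqref{eq:monotone} and Lemma~\ref{lem:chord} give
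\begin{equation}\label{eq:gain}
e(s,r_{k+1})\leq e(s,r_{k}/4)\leq\frac{2C_{0}}{\lambda}\,m_{k}=\varepsilon_{1}\theta^{kb}r_{k+1}.
\end{equation}
This closes the induction. By \eqref{eq:gain} and the case $k=0$ of \eqref{eq:induction}, we have $e(s,r_{k})\leq\theta^{-b}R^{-b}r_{k}^{1+b}$ for all $k\geq0$. For $r_{k+1}<r\leq r_{k}$, \eqref{eq:monotone} then yields \eqref{eq:excessdecay} with $C=\theta^{-1-2b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:classical}(a), it suffices to treat $\Hone$-a.e.\ point of $\Gamma\cap\Omega$, for an arbitrary arc $\Gamma\subset\Sigma$. By Lemma~\ref{lem:generic}, it then suffices to treat points $x_{0}=g(s_{0})\in\Omega$ such that $s_{0}\in(0,\ell)$ satisfies \eqref{eq:generic}. At such a point the hypotheses of Proposition~\ref{prop:iteration} hold for all small $R>0$. Fix such an $R$.

Lemma~\ref{lem:excess}(iii), \eqref{eq:excessdecay} and Theorem~\ref{thm:classical}(c) show that $g$ is of class $C^{1,\alpha}$ on $[s_{0}-R,s_{0}+R]$, with $|g'|=1$ everywhere on this interval. Decreasing $R$, we may assume that $g'(s)\cdot g'(t)>0$ for all $s,t$ in it.

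If the closure of a branch $U$ contained a point $g(s)$ with $|s-s_{0}|\leq R$, we would have $0<\Hone(U)\leq e(s,r)$ for all small $r$, contrary to \eqref{eq:excessdecay}. Hence $V(s_{0},R)=\emptyset$, that is,
\[
\Sigma=g((s_{0}-R,s_{0}+R))\cup Z(s_{0},R).
\]
The set $Z(s_{0},R)$ is compact and does not contain $x_{0}$, so we can choose $0<r_{0}<\dist(x_{0},Z(s_{0},R))$. On $[s_{0}-R,s_{0}+R]$, the derivative
\[
\frac{d}{ds}|g(s)-x_{0}|^{2}=2\int_{s_{0}}^{s}g'(s)\cdot g'(t)\,dt
\]
has the sign of $s-s_{0}$. Therefore $\Sigma\cap\overline B_{r_{0}}(x_{0})=g([s_{-},s_{+}])$ for some $s_{0}-R<s_{-}<s_{0}<s_{+}<s_{0}+R$, and this is a $C^{1,\alpha}$ regular curve.
\end{proof}

\appendix
\section{An auxiliary result}

The following computation is a variant of \cite[Lemma A.1]{B}. We write $\Delta_{p}h=\operatorname{div}A(\nabla h)$.

\begin{lemma}\label{lem:barrier}
Let $1-(N-1)/p<\gamma<\beta$. There are $a,c\in(0,1)$, depending only on $N,p,\gamma$, such that $h(x)=|x'|^{\gamma}+ax_{N}^{2}$ belongs to $W^{1,p}(B_{1})$, satisfies $a|x|^{2}\leq h\leq2|x|^{\gamma}$ in $B_{1}$, and satisfies $\nabla h\neq0$ and $-\Delta_{p}h\geq c$ in $B_{1}\cap\{x'\neq0\}$.
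\end{lemma}

\begin{proof}
The bounds on $h$ are clear, since $0<\gamma<1$. Let $x\in B_{1}$ and $\varrho=|x'|>0$. Then
\[
\gamma\varrho^{\gamma-1}\leq|\nabla h|\leq3\varrho^{\gamma-1},\qquad\tau:=\frac{(\partial_{N}h)^{2}}{|\nabla h|^{2}}\leq\frac{4a^{2}}{\gamma^{2}}.
\]
As $(1-\gamma)p<N-1$, it follows that $h\in W^{1,p}(B_{1})$. The Hessian of $h$ has the eigenvalue $\gamma(\gamma-1)\varrho^{\gamma-2}$ in the direction $(x',0)$, the eigenvalue $2a$ in the direction $e_{N}$, and the eigenvalue $\gamma\varrho^{\gamma-2}$ in the remaining $N-2$ directions. Using $(p-1)(1-\beta)=N-2$, we get
\begin{align*}
|\nabla h|^{2-p}\Delta_{p}h&=\Delta h+(p-2)\frac{D^{2}h\,\nabla h\cdot\nabla h}{|\nabla h|^{2}}\\
&=\gamma\varrho^{\gamma-2}\bigl[(p-1)(\gamma-\beta)+(p-2)(1-\gamma)\tau\bigr]+2a\bigl[1+(p-2)\tau\bigr].
\end{align*}
Since $\gamma<\beta$ and $\varrho^{\gamma-2}\geq1$, for small $a$ the right-hand side is at most $-\frac12\gamma(p-1)(\beta-\gamma)\varrho^{\gamma-2}$. The two-sided bound on $|\nabla h|$ then gives $-\Delta_{p}h\geq c\,\varrho^{(\gamma-1)(p-1)-1}\geq c$.
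\end{proof}

\end{document}
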